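\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\dl}{\delta}
\newcommand{\ld}{\lambda}
\newcommand{\Ld}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\partial_x}
\newcommand{\dt}{\partial_t}
\newcommand{\les}{\lesssim}
\newcommand{\ft}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ind}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\KdV}{\mathrm{KdV}}
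\newcommand{\BO}{\mathrm{BO}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Statistical equilibria for ILW without cutoff]{Statistical equilibria without cutoff for the intermediate long wave equation, from shallow to deep water}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study generalized Gibbs measures for the periodic intermediate long wave equation (ILW) over the whole range of depths $0\le\dl\le\infty$, whose endpoints are the Korteweg--de Vries (KdV) and Benjamin--Ono (BO) equations. Chapouto, Li, and Oh constructed such measures with an $L^2$-cutoff, proved their invariance for orders $k\ge3$, and found a 2-to-1 collapse in the shallow-water limit. We prove that, at every depth and for every $k\ge2$, the cutoff can be removed if and only if $k$ is even. We also show that the collapse disappears in a suitable basis of conservation laws: the measure of order $k$ then connects the $H^k$-level measure of KdV to the $H^{k/2}$-level measure of BO. These measures are invariant for all $k\ge2$, and they depend continuously on $\dl\in[0,\infty]$, together with their dynamics. A change of basis is unavoidable, since the collapsing measures escape to infinity as $\dl\to0$ once the cutoff is removed. The main tool is a sum rule which expresses the conservation laws as the moments of a positive measure.
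\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Intermediate long wave equation}

Let $\T=\R/2\pi\Z$ and $\fk(y)=y\coth y-1$. The intermediate long wave equation (ILW) with depth $0<\dl<\infty$ is
\begin{equation}\label{ILW}
\dt u-\mathcal G_\dl\dx^2u=\dx(u^2),\qquad (t,x)\in\R\times\T,
\end{equation}
where $\mathcal G_\dl\dx$ has symbol $\dl^{-1}\fk(\dl n)$. Solutions are real-valued and have mean zero. As $\dl\to\infty$, \eqref{ILW} turns into the Benjamin--Ono equation (BO). The function $\dl^{-1}u(\dl^{-1}t,x)$ solves the scaled ILW, which turns into the Korteweg--de Vries equation (KdV) as $\dl\to0$. To treat both regimes together, we put
\[
\tau=\max(\dl^{-1},\dl^{-2}),\qquad \Ld_\dl(n)=\tau\,\fk(\dl n),\qquad \Ld_0(n)=\tfrac13n^2,\qquad \Ld_\infty(n)=|n|,
\]
and consider
\begin{equation}\label{EQ}
\dt u=\dx(\Ld_\dl u+u^2),\qquad 0\le\dl\le\infty.
\end{equation}
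This is KdV for $\dl=0$, the scaled ILW for $0<\dl\le1$, ILW for $1\le\dl<\infty$, and BO for $\dl=\infty$.

Invariant measures built from the conservation laws of these equations go back to Bourgain \cite{Bo94} and Zhidkov \cite{Zh} for KdV, and to Tzvetkov, Visciglia, and Deng \cite{TV1,TV2,DTV} for BO. See also \cite{CF}. Li, Oh, and Zheng \cite{LOZ} studied the Gibbs measure of ILW and its two limits. Our starting point is the work of Chapouto, Li, and Oh \cite{CLO}. They constructed $H^{k/2}$-level conservation laws $E^\dl_{k/2}$ of ILW and $\wt E^\dl_{k/2}$ of the scaled ILW such that
\[
\lim_{\dl\to\infty}E^\dl_{k/2}=E^\BO_{k/2},\qquad \lim_{\dl\to0}\wt E^\dl_{k/2}=E^\KdV_{\lceil k/2\rceil}.
\]
Here $E^\BO_{k/2}$ and $E^\KdV_k$ are the homogeneous conservation laws of BO and KdV with quadratic parts $\frac12\|u\|^2_{\dot H^{k/2}}$ and $\frac12\|u\|^2_{\dot H^k}$. The second limit is their \emph{2-to-1 collapse}. For $k\ge2$, they constructed the associated generalized Gibbs measures $\rho^\dl_{k/2}$ and $\wt\rho^\dl_{k/2}$ with a cutoff on the $L^2$-norm, and proved the corresponding limits. For $k\ge3$, they proved invariance and convergence of the dynamics. See \cite[Theorems 1.3, 1.4, 1.6, 1.7, 1.9, and 1.10]{CLO}.

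We strengthen these results in three ways.
\begin{itemize}
\item[(i)] We determine exactly when the cutoff can be removed.
\item[(ii)] We replace the 2-to-1 collapse by a 1-to-1 correspondence, for the conservation laws, the measures, and the dynamics.
\item[(iii)] We prove invariance and convergence for all $k\ge2$, with arbitrary temperature and arbitrary coefficients in front of the lower order conservation laws.
\end{itemize}

\subsection{Conservation laws}

\begin{theorem}\label{THM:1}
For each $k\ge0$ and $0\le\dl\le\infty$, the equation \eqref{EQ} has a conservation law
\[
\cE^\dl_k(u)=\frac12\int_\T u\,T^\dl_ku\,dx+\dots+\frac{2^k}{(k+1)(k+2)}\int_\T u^{k+2}dx,
\]
with $T_k^\dl(n)\sim\Ld_\dl(n)^k$ uniformly in $\dl$, such that the following statements hold.

\smallskip\noindent
{\rm(i)} There are constants $c_{k,j}>0$, with $c_{k,k}=k+1$, such that
\begin{equation}\label{basis}
\begin{aligned}
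E^\dl_{k/2}&=2^{-k}\sum_{j=\lceil k/2\rceil}^kc_{k,j}\,\dl^{j-k}\cE^\dl_j&&(1\le\dl<\infty),\\
\wt E^\dl_{k/2}&=\kappa_k\sum_{j=\lceil k/2\rceil}^kc_{k,j}\,\dl^{2(j-\lceil k/2\rceil)}\cE^\dl_j&&(0<\dl\le1),
\end{aligned}
\end{equation}
where $\kappa_k=1$ for even $k$ and $\kappa_k=3/(k+1)$ for odd $k$.

\smallskip\noindent
{\rm(ii)} For $u\in H^k(\T)$ and $u\in H^{k/2}(\T)$, respectively,
\[
\lim_{\dl\to0}\cE^\dl_k(u)=\cE^0_k(u)=\frac{k!}{(2k+1)!!}E^\KdV_k(u),\qquad
\lim_{\dl\to\infty}\cE^\dl_k(u)=\cE_k^\infty(u)=\frac{2^k}{k+1}E^\BO_{k/2}(u).
\]

\noindent
{\rm(iii)} If $k$ is even, then, with constants depending only on $k$,
\begin{equation}\label{coer}
\|u\|_{L^2}^{k+2}\les\cE^\dl_k(u),\qquad |\cE^\dl_j(u)|\les\cE^\dl_k(u)^{\frac{j+2}{k+2}}\quad(0\le j\le k).
\end{equation}
\end{theorem}

Thus the collapse comes from the choice of basis: only the first term of the second sum in \eqref{basis} survives as $\dl\to0$. For example, $\wt E^\dl_1-\wt E^\dl_{1/2}=3\dl^2\cE_2^\dl$, so the difference of the first two collapsing laws recovers the $H^2$-level law of KdV.

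\begin{remark}
As formal power series in $\dl$, the $\cE_k^\dl$ are, up to normalization, the Hamiltonians of Buryak's deformed KdV hierarchy \cite{Bu,BR}. The formal 1-to-1 correspondence is due to those works. What we add are estimates uniform in $\dl$, and the positivity in (iii).

The positivity cannot be read off from the densities. For example, the density of $\cE_2^0$ is $\frac1{15}u_{xx}^2-\frac13u^2u_{xx}+\frac13u^4$, an indefinite quadratic form in $(u_{xx},u^2)$. We obtain it from a sum rule (Proposition \ref{PROP:sum}), in the tradition of the trace formulas for KdV \cite{ZF} and BO \cite{GK}. For the Lax operator that we use, see \cite{BR,HKV}. The ratio of determinants in Lemma \ref{LEM:gamma} is a periodic counterpart of the formula of Killip, Vi\c san, and Wu \cite{KVW} for the transmission coefficient on the line.
\end{remark}

\subsection{Generalized Gibbs measures}

Let $k\ge2$ and $\beta=(\beta_0,\dots,\beta_k)\in\mathcal B_k:=\R^k\times(0,\infty)$. Choose $M_0\ge0$ so large that $T=M_0+\sum_j\beta_jT_j^\dl\sim\Ld_\dl^k$, and write
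\begin{equation}\label{QR}
\cE:=\sum_{j=0}^k\beta_j\cE_j^\dl=Q+R,\qquad Q(u)=\frac12\int_\T u\,Tu\,dx.
\end{equation}
Let $\mu$ be the Gaussian measure with formal density $e^{-Q}$. All Gaussian measures below, including those from \cite{CLO}, are normalized to have their formal densities. If $\Pi_N$ is the projection onto the frequencies $|n|\le N$, then $R(\Pi_Nu)$ converges in $L^2(\mu)$ to a limit $R(u)$ (Lemma \ref{LEM:W}). We set
\[
d\rho^\dl_\beta=Z^{-1}\eta(\|u\|_{L^2})\,e^{-R(u)}d\mu.
\]
This measure does not depend on $M_0$, and its formal density is $Z^{-1}\eta\,e^{-\cE}$. We call $\eta$ \emph{admissible} if either
\begin{itemize}
\item $\eta\in C_c([0,\infty);[0,1])$ and $\eta(0)>0$, or
\item $k$ is even and $\eta\equiv1$.
\end{itemize}

\begin{theorem}\label{THM:2}
Let $k\ge2$ and $s<\frac{k-1}2$.

\smallskip\noindent
{\rm(i)} Let $0\le\dl\le\infty$ and $\beta\in\mathcal B_k$. Then $e^{-R}\in L^1(\mu)$ if and only if $k$ is even. In that case,
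\[
\int_{\{\|u\|_{L^2}>r\}}e^{-R}d\mu\le Ce^{-cr^{k+2}}\qquad(r\ge0),
\]
uniformly in $\dl$ and locally uniformly in $\beta$.

\smallskip\noindent
{\rm(ii)} For admissible $\eta$, $\rho^\dl_\beta$ is a probability measure on $H^s(\T)$, and it is weakly continuous in $(\dl,\beta)\in[0,\infty]\times\mathcal B_k$. If $\dl\to\infty$ and $\beta\to\beta^*$ with $\beta_k=\beta_k^*$, then $\rho^\dl_\beta\to\rho^\infty_{\beta^*}$ in total variation.
\end{theorem}

To our knowledge, (i) is new even for KdV and BO. By (ii), the $H^{k/2}$-level measure of ILW converges as $\dl\to0$ to the $H^k$-level measure of KdV. The regularity of samples thus jumps from $\frac{k-1}2-$ to $k-\frac12-$.

\subsection{Dynamical problem}

We give $C(\R;H^s)$ the topology of locally uniform convergence.

\begin{theorem}\label{THM:3}
Let $k\ge2$, $\frac16<s<\frac{k-1}2$, and let $\eta$ be admissible.

\smallskip\noindent
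{\rm(i)} For all $0\le\dl\le\infty$ and $\beta\in\mathcal B_k$, the measure $\rho^\dl_\beta$ is invariant under \eqref{EQ}.

\smallskip\noindent
{\rm(ii)} The law in $C(\R;H^s)$ of the solution to \eqref{EQ} with initial law $\rho_\beta^\dl$ is weakly continuous in $(\dl,\beta)\in[0,\infty]\times\mathcal B_k$.
\end{theorem}

By the Skorokhod representation theorem, (ii) gives almost sure convergence of the dynamics in both limits, in the form stated in \cite{CLO}. Our last theorem concerns the measures of \cite{CLO} themselves.

\begin{theorem}\label{THM:4}
{\rm(i)} The invariance of $\rho^\dl_{k/2}$ and $\wt\rho^\dl_{k/2}$, and the convergence of their dynamics in both limits, also hold for $k=2$.

\smallskip\noindent
{\rm(ii)} Let $k\ge2$ and $0<\dl<\infty$. The cutoff can be removed from $\rho^\dl_{k/2}$ and $\wt\rho^\dl_{k/2}$ if and only if $k$ is even. The resulting measures are invariant, and the deep-water convergence of the measures and of the dynamics persists.

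\smallskip\noindent
{\rm(iii)} Let $k\ge2$ be even and remove the cutoff from $\wt\rho^\dl_{k/2}$. Then, for every $K>0$,
\[
\lim_{\dl\to0}\wt\rho^\dl_{k/2}\big(\|u\|_{L^2}\le K\big)=0.
\]
\end{theorem}

So, without a cutoff, the collapsing measures have no shallow-water limit in $L^2$, while those built from $\cE^\dl_k$ do. We do not treat $k=0,1$, where the ILW measures live outside $L^2$, nor the problem on the line.

\subsection{Organization of the paper}

Section \ref{SEC:2} collects notation and known tools. Sections \ref{SEC:3} and \ref{SEC:4} prove Theorem \ref{THM:1}, and Section \ref{SEC:5} proves Theorem \ref{THM:2}. Section \ref{SEC:6} contains the energy estimate needed for invariance. Theorems \ref{THM:3} and \ref{THM:4} are proved in Section \ref{SEC:7}.

\section{Preliminaries}\label{SEC:2}

\subsection{Notations and multipliers}

We write $\av f=\frac1{2\pi}\int_\T f\,dx$, $\ft f(n)=\av{fe^{-inx}}$, $D=-i\dx$, and $\Pi_{>N}=1-\Pi_N$. For $n=(n_1,\dots,n_j)$, let $n^*=\max|n_i|$. The $j$-linear form with symbol $m$ is
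\[
2\pi\sum_{n_1+\dots+n_j=0}m(n)\,\ft u(n_1)\cdots\ft u(n_j).
\]
We use the functions
\[
b(\xi)=\frac{\xi}{e^\xi-1},\qquad \ld(z)=z-1-\log z,\qquad \omega(\xi)=\fk(\xi/2)+\log\frac{\sinh(\xi/2)}{\xi/2}.
\]
They satisfy
\begin{equation}\label{bom}
b(\mp\xi)=1+\fk(\xi/2)\pm\xi/2,\qquad \ld(b(\mp\xi))=\omega(\xi).
\end{equation}
Both summands of $\omega$ are even and convex. Moreover, $\omega(\xi)=\xi^2/8+O(\xi^4)$ and $\omega(\xi)\sim\fk(\xi)\sim\min(\xi^2,|\xi|)$.

A \emph{weight} is an even function $\Ld$ on $\Z\setminus\{0\}$, nondecreasing in $|n|$, with $|n|\les\Ld(n)\les n^2$ and $\Ld(2n)\les\Ld(n)$. The $\Ld_\dl$ are weights, uniformly in $0\le\dl\le\infty$. Given a weight, put
\[
\|u\|_\sigma=\|\Ld^{\sigma/2}u\|_{L^2},\qquad [u]=\sum_{n\ne0}\Ld(n)^{-1/4}|\ft u(n)|\les\|u\|_1.
\]

\begin{lemma}\label{LEM:multi}
Let $3\le j\le k+2$, $|m(n)|\les\Ld(n^*)^{k+2-j}$, and $\sigma_1+\sigma_2=2k-\frac32(j-2)$. Then
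\[
\sum_{\substack{n_1+\dots+n_j=0\\|n_1|,|n_2|\ge\max_{i\ge3}|n_i|}}|m(n)|\prod_{i=1}^j|\ft u_i(n_i)|\les\|u_1\|_{\sigma_1}\|u_2\|_{\sigma_2}\prod_{i\ge3}[u_i].
\]
\end{lemma}

\begin{proof}
In the sum, $\Ld(n_1)\sim\Ld(n_2)\sim\Ld(n^*)$. Hence
\[
|m|\les\Ld(n_1)^{\sigma_1/2}\Ld(n_2)^{\sigma_2/2}\prod_{i\ge3}\Ld(n_i)^{-1/4}.
\]
Now apply Cauchy--Schwarz in $n_1$ for fixed $n_3,\dots,n_j$.
\end{proof}

\subsection{Tools from probability and PDE}

We freely use the Wiener chaos estimate: all finite moments of a Hilbert space valued Gaussian polynomial of given degree are comparable. The next lemma takes the place of the variational formula used in \cite{BG,CLO}. It is the well-known dual form of Talagrand's inequality.

\begin{lemma}\label{LEM:Tal}
Let $Y$ be a finite-dimensional Gaussian vector with density proportional to $e^{-Q}$. Let $A$ be a bounded Borel set and let $F$ be continuous. Suppose that $F(Y+h)-Q(h)\le V(Y)$ whenever $Y+h\in A$, with $V(Y)$ integrable. Then $\E[\ind_A(Y)e^{F(Y)}]\le e^{\E V(Y)}$.
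\end{lemma}

\begin{proof}
Call the left-hand side $Z$, and assume $Z>0$. Let $\pi=Z^{-1}\ind_Ae^F\Law(Y)$, and let $H$ be its entropy relative to $\Law(Y)$. By \cite{Ta}, $Y$ can be coupled to some $Y'$ with law $\pi$ so that $\E Q(Y'-Y)\le H$. Then
\[
\log Z=\E F(Y')-H\le\E[F(Y')-Q(Y'-Y)]\le\E V(Y).\qedhere
\]
\end{proof}

\begin{lemma}\label{LEM:UU}
Let $0\le\dl\le\infty$ and $s>\frac16$. Then \eqref{EQ} is globally well-posed in $H^s(\T)$, and distributional solutions are unique in $C(\R;H^s)$.
\end{lemma}

This is \cite[Theorem 1.2]{FLZ} for $0<\dl<\infty$. See \cite{Mo,Ki} for BO and \cite{Bo93,BIT} for KdV.

\section{Conservation laws}\label{SEC:3}

\subsection{Construction}

Let $0<\dl<\infty$, $\ell=2\dl$, and $B=b(-\ell D)$. Let $q$ be a real trigonometric polynomial, whose mean may be nonzero. The equation
\begin{equation}\label{BT}
z(e^U-1)-BU+q=0
\end{equation}
has a unique formal solution $U=\sum_{j\ge1}U_jz^{-j}$, with $U_1=-q$ and $U_2=-\frac12q^2-Bq$. By induction, $U_j$ is a real linear combination of expressions formed from $q$ by taking products and applying $B$. In each expression, the numbers of $q$'s and of $B$'s add up to $j$.

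For $q=2u/\tau$, \eqref{BT} is the B\"acklund transform of Satsuma, Ablowitz, and Kodama \cite{SAK}. Indeed, $U_j=(-\dl)^j\chi_j$, where $\chi_j$ are the densities in \cite[Section 3.1]{CLO} for the corresponding solution of \eqref{ILW}. Hence each $\Re\av{U_j}$ is conserved by \eqref{EQ}.

Define polynomials $P_k$ by
\[
P_0(z)=z,\qquad P_{k+1}'=P_k\ld',\qquad P_{k+1}(0)=0,
\]
where $\ld'(z)=1-1/z$. The leading term of $P_k$ is $z^{k+1}/(k+1)!$. Writing $\Res$ for the coefficient of $z^{-1}$, we set
\begin{equation}\label{ek}
e_k(q)=-k!\,\Re\Res\big(\av UP_k\ld'\big),\qquad \cE_k^\dl(u)=\tfrac\pi2\,\tau^{k+2}e_k(2u/\tau).
\end{equation}

\begin{lemma}\label{LEM:ek}
{\rm(i)} We have $e_0(q)=\frac12\av{q^2}$, and $\partial_ce_k(q+c)=k\,e_{k-1}(q+c)$ for $k\ge1$.

\smallskip\noindent
{\rm(ii)} We have
\[
e_k(q)=\sum_{j=2}^{k+2}\ \sum_{n_1+\dots+n_j=0}\fm_{k,j}(\ell n)\prod_i\ft q(n_i).
\]
Here $\fm_{k,j}(\xi)$ is symmetric, even, and independent of $\dl$. It is a real polynomial of degree at most $k+2-j$ in the quantities $b(\pm\sum_{i\in I}\xi_i)$, $I\subset\{1,\dots,j\}$. Moreover, $\fm_{k,k+2}=\frac1{(k+1)(k+2)}$, and
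\begin{equation}\label{pk}
2\fm_{k,2}(\xi,-\xi)=k!\,\frac{P_k(b(-\xi))-P_k(b(\xi))}{\xi}=\frac1\xi\int_0^\xi\big(\omega(\xi)-\omega(y)\big)^kdy.
\end{equation}
\end{lemma}

\begin{proof}
(i) We have $e_0=\av{U_1}-\av{U_2}=\frac12\av{q^2}$. Replace $q$ by $q+c$ in \eqref{BT} and differentiate in $c$ and in $z$. Since $B1=1$,
\[
(ze^U-B)\partial_cU=-1,\qquad (ze^U-B)(z\partial_zU+1)=z-1.
\]
The operator $ze^U-B$ is invertible on formal Laurent series, so $\ld'\partial_c\av U=-\partial_z\av U-1/z$. As $P_k(0)=0$, integration by parts in the residue gives
\[
\partial_ce_k=-k!\,\Re\Res(\av UP_k')=k\,e_{k-1}.
\]

(ii) The functional $e_k$ is a combination of $\Re\av{U_1},\dots,\Re\av{U_{k+2}}$. This gives the form of the symbols; taking the real part makes them even. By (i), $e_k(c)=c^{k+2}/((k+1)(k+2))$ for constant $c$, which identifies $\fm_{k,k+2}$.

The linear and quadratic parts $U^{(1)}=-(z-B)^{-1}q$ and $U^{(2)}$ of $U$ satisfy
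\[
\ld'\av{U^{(1)}}=-\frac{\av q}z,\qquad \ld'\av{U^{(2)}}=-\frac12\sum_n\frac{|\ft q(n)|^2}{(z-b(-\ell n))(z-b(\ell n))}.
\]
Hence $e_k$ has no linear part, and the first equality in \eqref{pk} holds. For the second, multiply both sides by $\xi$. Both products vanish at $\xi=0$, and both equal $\xi$ when $k=0$. By \eqref{bom}, both satisfy the recursion $f_k'=k\omega'f_{k-1}$.
\end{proof}

The $j$-linear symbol of $\cE_k^\dl$ is therefore
\begin{equation}\label{mkj}
m^\dl_{k,j}(n)=2^{j-2}\tau^{k+2-j}\fm_{k,j}(2\dl n),
\end{equation}
and $T_k^\dl(n)=2m^\dl_{k,2}(n,-n)$. By convexity, $\omega(t\xi)\le t\omega(\xi)$ for $0\le t\le1$. So \eqref{pk} lies between $\omega(\xi)^k/(k+1)$ and $\omega(\xi)^k$, and $T_k^\dl\sim\Ld_\dl^k$. From \eqref{pk} and $b(-\xi)=\max(\xi,0)+O(1)$, we also obtain
\begin{equation}\label{Tlim}
\lim_{\dl\to0}T_k^\dl(n)=\frac{k!\,n^{2k}}{(2k+1)!!},\qquad T_k^\dl(n)=\frac{2^k|n|^k}{k+1}+O(\dl^{-1}|n|^{k-1})\quad(\dl\ge1).
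\end{equation}

\subsection{Uniform bounds and the two limits}

As $\dl\to0$, the factor $\tau^{k+2-j}$ in \eqref{mkj} diverges. The necessary cancellations follow from conservation alone.

\begin{lemma}\label{LEM:hom}
Let $\fm_j$, $j\ge2$, be finitely many symmetric real-analytic functions on the hyperplanes $\{\xi_1+\dots+\xi_j=0\}$. Suppose that $\sum_j\sum_n\fm_j(\ell n)\prod_i\ft q(n_i)$, with $q=2u/\tau$, is conserved by \eqref{EQ} for all $0<\dl<\infty$. Then $\fm_2$ determines all the $\fm_j$. If $\fm_2(\xi)=O(|\xi|^{2k})$ at the origin, then $\fm_j(\xi)=O(|\xi|^{2(k+2-j)})$ for $j\le k+2$.
\end{lemma}

\begin{proof}
We have $\dt q=\tau\dx(\fk(\dl D)q+\frac12q^2)$. The $j$-linear part of the time derivative must vanish, so
\begin{equation}\label{hom}
\fm_j(\xi)\sum_{i=1}^j\xi_i\,\fk(\xi_i/2)=-\frac{j-1}2\Sym\big[(\xi_1+\xi_2)\,\fm_{j-1}(\xi_1+\xi_2,\xi_3,\dots,\xi_j)\big]
\end{equation}
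for $j\ge3$. This holds first at the points $2\dl n$ with all $n_i\ne0$, and then on the whole hyperplane by density. There, $\sum\xi_i\fk(\xi_i/2)=\frac1{12}\sum\xi_i^3+O(|\xi|^5)$, and $\sum\xi_i^3\not\equiv0$. Hence $\fm_{j-1}$ determines $\fm_j$. Orders of vanishing add under multiplication of power series, so the order of $\fm_j$ at the origin is at least that of $\fm_{j-1}$ minus $2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:1}\,{\rm(i)} and {\rm(ii)}]
By Lemmas \ref{LEM:ek} and \ref{LEM:hom}, $|\fm_{k,j}(\xi)|\les\min(|\xi|^2,|\xi|)^{k+2-j}$. Therefore
\begin{equation}\label{symb}
|m^\dl_{k,j}(n)|\les\Ld_\dl(n^*)^{k+2-j},
\end{equation}
uniformly in $\dl$. For fixed $n$, the symbol \eqref{mkj} has a limit as $\dl\to0$, by Taylor's theorem. It also has a limit as $\dl\to\infty$, since $\dl^{-1}b(-2\dl y)\to2\max(y,0)$. These limits define $\cE_k^0$ and $\cE_k^\infty$. The convergence claimed in (ii) follows from \eqref{symb}, Lemma \ref{LEM:multi} with the weights $n^2$ and $|n|$, and dominated convergence.

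The symbols of $\cE_k^0$ are polynomials. They satisfy the limit of \eqref{hom}, which expresses conservation under KdV and again determines all symbols from the quadratic one. With \eqref{Tlim}, this identifies $\cE_k^0$.

To prove (i), define polynomials $d_k(x)=\sum_jd_{k,j}x^j$ by
\begin{equation}\label{dk}
d_{-1}=0,\qquad d_0=1,\qquad d_k=(k+1)\,x\,(d_{k-1}+d_{k-2}),
\end{equation}
and put $c_{k,j}=d_{k,j}/j!$. Then $c_{k,k}=k+1$, and $c_{k,j}>0$ exactly for $\lceil k/2\rceil\le j\le k$. For $k\ge1$,
\[
\frac{d}{dz}(z-1)^{k+1}=(k+1)\big[(z-1)^k+(z-1)^{k-1}\big]\ld'(z),
\]
and the bracket vanishes at $z=0$. By induction,
\begin{equation}\label{zk}
(z-1)^{k+1}=\sum_jd_{k,j}P_j(z)+\text{const}.
\end{equation}

Let $\mathfrak K=\dl^{-1}\fk(\dl n)$. By \cite[Sections 3.3 and 4.3]{CLO}, the multipliers in the quadratic parts of $E^\dl_{k/2}$ and $\wt E^\dl_{k/2}$ are $2^{-k}\Sigma_k$ and $\kappa_k\dl^{k-2\lceil k/2\rceil}\Sigma_k$, where
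\[
\Sigma_k(n)=\frac{(\mathfrak K+n)^{k+1}-(\mathfrak K-n)^{k+1}}{2n}.
\]
Since $\dl(\mathfrak K\pm n)=b(\mp2\dl n)-1$, \eqref{zk} and \eqref{pk} give $\Sigma_k=\dl^{-k}\sum_jc_{k,j}\tau^{-j}T_j^\dl$. So the two sides of each identity in \eqref{basis} have the same quadratic part.

The laws of \cite{CLO} are built from products, $\dx$, $\mathcal G_\dl$, and powers of $\dl$, and they are homogeneous: they have a fixed rank in the sense of that paper. Up to a power of $\dl$, they are therefore of the form covered by Lemma \ref{LEM:hom}, and \eqref{basis} follows. Letting $\dl\to\infty$ in \eqref{basis} identifies $\cE_k^\infty$.
\end{proof}

\section{A sum rule and coercivity}\label{SEC:4}

In this section, $0<\dl<\infty$, and $q_0\ne0$ is a real trigonometric polynomial with mean zero.

\subsection{The Lyapunov exponent}

Let $a(\zeta)=e^\zeta-1-\zeta$ and $A_\zeta=a(\zeta-\ell D)$. The classical map $a$ sends the strip $\mathcal S=\{0<\Im\zeta<2\pi\}$ conformally onto the plane slit along $[0,\infty)$ and $[0,\infty)-2\pi i$. It sends the line $\Im\zeta=\pi$ onto the line $\Im w=-\pi$. Let $\zeta_0(w)$ be its inverse.

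We have $|a(\zeta-\ell n)|\gtrsim|n|$ for large $|n|$, locally uniformly in $\zeta$. So the regularized determinant \cite[Chapter 9]{Si}
\[
\cD(\zeta,w)={\det}_2\big(1+q_0(A_\zeta-w)^{-1}\big)
\]
is holomorphic wherever $a(\zeta-\ell n)\ne w$ for all $n$. On this set, it vanishes exactly when $w$ is an eigenvalue of $A_\zeta+q_0$. Moreover,
\[
\cD(\zeta+\ell,w)=\cD(\zeta,w),\qquad \cD(\zeta+2\pi i,w)=\cD(\zeta,w+2\pi i),\qquad \cD(\bar\zeta,\bar w)=\overline{\cD(\zeta,w)}.
\]
On $\Omega=\{\Im w>-2\pi\}\setminus[0,\infty)$, define
\[
F(w)=\frac1\ell\int_0^\ell\log|\cD(\theta,w)|\,d\theta,\qquad
\gamma(w)=\Im\zeta_0(w)+\frac\ell{2\pi}\big(F(w)-F(w+2\pi i)\big).
\]

\begin{lemma}\label{LEM:gamma}
{\rm(i)} The function $\gamma$ is subharmonic on $\Omega$ and harmonic off $[-\|q_0\|_{L^\infty},0)$. It equals $\pi$ on the line $\Im w=-\pi$. Also, $\gamma(w)-\gamma(\bar w)\to0$ as $w$ tends to any real point.

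\smallskip\noindent
{\rm(ii)} We have $0\le\gamma\le2\pi$. Suppose that $w\in\Omega\setminus\R$ is an eigenvalue of $A_\zeta+q_0$, where $\zeta\in\mathcal S$ and $\zeta-\zeta_0(w)\notin\ell\Z$. Then $\gamma(w)=\Im\zeta$.
\end{lemma}

\begin{proof}
(i) For real $\theta$, the operator $A_\theta+q_0$ is self-adjoint and bounded below by $-\|q_0\|_{L^\infty}$. Hence $F$ is subharmonic off $[0,\infty)$ and harmonic off $[-\|q_0\|_{L^\infty},\infty)$. In addition, $F(\bar w)=F(w)$. These facts give (i), since $\Im\zeta_0(w)\to0$ as $w$ approaches $[0,\infty)$ from either side.

(ii) Fix $w\in\Omega\setminus\R$, and view $\cD(\cdot,w)$ on the cylinder $\mathcal S/\ell\Z$. Its only possible singularity is $\zeta_0=\zeta_0(w)$. The finite Fourier sections of $q_0(A_\zeta-w)^{-1}$ have zero diagonal, so $\cD$ is a locally uniform limit of ordinary determinants. In each of these, only one column is singular at $\zeta_0$, and it has a simple pole. Thus $\cD$ has at most a simple pole at $\zeta_0$.

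On the two boundary circles, $A_\zeta+tq_0-w$ is a self-adjoint operator minus a nonreal number, for all $0\le t\le1$. It is therefore invertible. By homotopy in $t$, the winding number of $\cD$ along each circle is zero. So either $\cD$ has one pole and exactly one zero $\zeta_1$ in the cylinder, or it has neither. In the second case, put $\zeta_1=\zeta_0$. Jensen's formula in the variable $e^{2\pi i\zeta/\ell}$ gives
\[
F(w)-F(w+2\pi i)=\frac{2\pi}\ell(\Im\zeta_1-\Im\zeta_0).
\]
Hence $\gamma(w)=\Im\zeta_1\in(0,2\pi)$, which proves the last claim. The bounds extend to real $w\in\Omega$ by the sub-mean value property and upper semicontinuity.
\end{proof}

\subsection{The sum rule}

Let $\xi:[0,\infty)\to[0,\infty)$ be the inverse of $\omega$. It is concave, and $\xi(s)\sim\sqrt s+s$.

\begin{proposition}\label{PROP:sum}
Let $q=q_0+c$ with $c\ge0$. There is a positive measure $\nu=\nu_-+\nu_+$ on $\R$ such that
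\[
e_k(q)=\int_\R t^k\,d\nu(t)\qquad\text{for all }k\ge0.
\]
Here $\nu_-\ge0$ is supported in $(-\infty,0]$, and there is a function $G\ge0$ such that
\begin{equation}\label{nuplus}
\int f\,d\nu_+=\frac1\pi\int_0^\infty G(w)\int_0^wf(w-s)\,d\xi(s)\,dw.
\end{equation}
\end{proposition}

\begin{proof}
The map $\ld(z)=a(\log z)$ sends the upper half-plane conformally onto $\{\Im w>-\pi\}\setminus[0,\infty)$. Since $c\ge0$, we may define
\[
h(z)=\gamma(\ld(z)-c)-\arg z,\qquad \Im z>0.
\]

\smallskip\noindent
$\bullet$ \textbf{Step 1: $h$ at infinity.}
Let $\Im z>|\Re z|$, with $|z|$ large. On the Wiener algebra $\mathcal A$, we have $\|(z-B)^{-1}\|\le\sqrt2/|z|$. So
\[
U=-(z-B)^{-1}\big[q+z(e^U-1-U)\big]
\]
has a solution $U=O(1/|z|)$ by contraction, and it is holomorphic in $z$. This $U$ solves \eqref{BT}, and $BU\in\mathcal A$. The $J$th partial sum of the formal solution satisfies \eqref{BT} up to $O(|z|^{-J})$. Hence it differs from $U$ by $O(|z|^{-J-1})$.

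Define a mean-zero function $f$ by $\ft f(n)=\ft U(n)/(e^{-\ell n}-1)$. Then
\[
e^{-\ell D}f=f+U-\av U,\qquad -\ell Df=BU-\av U.
\]
The operator $e^{-\ell D}$ is multiplicative on the Wiener algebra with weight $\max(1,e^{-\ell n})$, which contains $f$. With $\zeta=\log z+\av U$, we obtain
\[
A_\zeta e^f=(ze^U-BU-1-\log z)\,e^f=(\ld(z)-q)\,e^f.
\]
So $w=\ld(z)-c$ is an eigenvalue of $A_\zeta+q_0$. The same computation for the constant $c$ in place of $q$ produces $\zeta_0(w)$. Comparing $U_1$ and $U_2$ in the two cases gives $\zeta-\zeta_0(w)=-\frac12\av{q_0^2}z^{-2}+O(|z|^{-3})$, which is small and nonzero. By Lemma \ref{LEM:gamma}\,(ii),
\begin{equation}\label{hU}
h(z)=\Im\av U(z).
\end{equation}

\smallskip\noindent
$\bullet$ \textbf{Step 2: representation of $h$.}
For $w<0$, let $p(w)$ be the point of the upper half-plane with $\ld(p(w))=w$. Then $p(0-)=1$. By Lemma \ref{LEM:gamma}, $h$ is bounded and subharmonic, and it vanishes continuously on the negative axis. Its Riesz measure $\sigma$ lives on a bounded part of the arc $\{p(w):w<0\}$. By the Riesz decomposition \cite[Section 4.5]{Ra},
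\[
h(z)=\frac1\pi\int_0^\infty\frac{\Im z}{|x-z|^2}\,g(x)\,dx-\int\log\Big|\frac{z-\bar p}{z-p}\Big|\,d\sigma(p),
\]
with $g$ bounded and $\int\Im p\,d\sigma<\infty$.

The last integral tends to $0$ at every real point other than $1$. So $g$ is almost everywhere the nontangential limit of $h$. That is, $g(x)$ is the boundary value of $\gamma$ at $\ld(x)-c$, from above if $x>1$ and from below if $x<1$. By Lemma \ref{LEM:gamma}, these two boundary values agree and are nonnegative. Hence $g(x)=G(\ld(x))$ for some $G\ge0$.

\smallskip\noindent
$\bullet$ \textbf{Step 3: moments.}
By \eqref{hU}, $h(iy)=O(1/y)$. The integral against $\sigma$ is also $O(1/y)$. So $g\in L^1$, by monotone convergence. In the sector of Step 1, we then have
\[
\av U(z)=\frac1\pi\int_0^\infty\frac{g(x)}{x-z}\,dx+\sum_{j\ge1}\frac{2}{jz^j}\int\Im(p^j)\,d\sigma(p).
\]
Indeed, both sides are holomorphic, have imaginary part $h$, and tend to $0$ at infinity. The series converges for large $|z|$, since $|\Im(p^j)|\le j|p|^{j-1}\Im p$.

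It follows that the first integral has a full asymptotic expansion in $1/z$. If $x^{m-1}g\in L^1$, this expansion shows that $\int x^mg(x)(x-iy)^{-1}dx=O(1/y)$. Taking the imaginary part gives $x^mg\in L^1$. Thus all moments of $g$ are finite, and
\[
\av{U_j}=-\frac1\pi\int_0^\infty x^{j-1}g(x)\,dx+\frac2j\int\Im(p^j)\,d\sigma(p).
\]
Since $P_k\ld'=P_{k+1}'$, the definition \eqref{ek} becomes
\[
e_k(q)=\frac{k!}\pi\int_0^\infty G(\ld(x))P_k(x)\ld'(x)\,dx-2\,k!\int\Im P_{k+1}(p)\,d\sigma(p).
\]

In the first term, substitute $w=\ld(x)$ on $(0,1)$ and on $(1,\infty)$. The two branches are $x=b(\pm\xi(w))$. By \eqref{pk}, this term equals $\int t^kd\nu_+$.

For the second term, note that $\frac d{dw}\Im P_{j+1}(p(w))=\Im P_j(p(w))$ and $\Im P_j(1)=0$. Integrating $k+1$ times,
\[
-k!\,\Im P_{k+1}(p(w))=\int_w^0(w-s)^k\,\Im p(s)\,ds.
\]
Here $\Im p(s)>0$ and $w-s\le0$. So the second term is the $k$th moment of a positive measure $\nu_-$ on $(-\infty,0]$, which does not depend on $k$.
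\end{proof}

\subsection{Coercivity}

Positivity of $\nu$ alone does not give \eqref{coer}, since $\nu$ might concentrate at the origin. We rule this out by a Galilean shift.

\begin{proof}[Proof of Theorem \ref{THM:1}\,{\rm(iii)}]
Let $k\ge2$ be even; the case $k=0$ is trivial. Let $c>0$, and let $\nu$ be the measure for $q_0+c$. We claim that, for an absolute constant $0<\eps\le\frac12$,
\begin{equation}\label{spread}
\nu\big(\{|t-c|<\eps c\}\big)\le\tfrac12\nu(\R).
\end{equation}
The measure $\nu_-$ does not charge this set. For $\nu_+$, fix $w$ in \eqref{nuplus}, and consider the set of $s\in[0,w]$ with $|w-s-c|<\eps c$. It is empty if $w\le c/2$. Otherwise, by concavity, its $d\xi$-measure is at most
\[
\xi(2\eps c)\le C\sqrt\eps\,\xi(c/2)\le\tfrac12\xi(w)
\]
for small $\eps$. This proves \eqref{spread}.

By Lemma \ref{LEM:ek}\,(i), the derivative in $c$ of $\sum_j\binom kj(-c)^{k-j}e_j(q_0+c)$ is $c^{k+1}$. Also, $\nu(\R)=e_0(q_0+c)\ge\frac12\av{q_0^2}$. Hence
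\[
e_k(q_0)+\frac{c^{k+2}}{k+2}=\int(t-c)^kd\nu\ge\frac14(\eps c)^k\av{q_0^2}.
\]
Choosing $c^2=\frac14\eps^k\av{q_0^2}$ gives $e_k(q_0)\ge\frac12c^{k+2}\gtrsim\av{q_0^2}^{(k+2)/2}$.

Next, take $c=0$ in Proposition \ref{PROP:sum}. H\"older's inequality gives
\[
|e_j(q_0)|\le e_0(q_0)^{1-j/k}e_k(q_0)^{j/k}\les e_k(q_0)^{\frac{j+2}{k+2}}.
\]
The constants do not depend on $\dl$, and the powers of $\tau$ in \eqref{ek} cancel. This proves \eqref{coer} for trigonometric polynomials and $0<\dl<\infty$. The general case follows by taking limits.
\end{proof}

\section{Generalized Gibbs measures}\label{SEC:5}

Let $k\ge2$. We work under the following hypothesis on $\cE=Q+R$, where $Q(u)=\frac12\int u\,Tu\,dx$.

\begin{itemize}
\item[(H)] $\Ld$ is a weight, $T\sim\Ld^k$, and $R=-\frac{M_0}2\|u\|_{L^2}^2+\sum_{j=3}^{k+2}R_j$. Each $R_j$ is a real $j$-linear form with a symmetric symbol $|m_j(n)|\les\Ld(n^*)^{k+2-j}$.
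\end{itemize}
For the removal of the cutoff, we also assume
\begin{itemize}
\item[(C)] $\cE(u)\ge c\|u\|_{L^2}^{k+2}-C$ for all mean-zero trigonometric polynomials $u$.
\end{itemize}
All constants below depend only on the constants in these hypotheses. By \eqref{symb}, the functional \eqref{QR} satisfies (H). For even $k$, it also satisfies (C), by \eqref{coer} and Young's inequality. Both statements are uniform in $0\le\dl\le\infty$ and locally uniform in $\beta$.

\subsection{The interaction potential}

The measure $\mu$ is the law of
\[
X=\sum_{n\ne0}\frac{g_n}{\sqrt{2\pi T(n)}}\,e^{inx},
\]
where $g_n=\overline{g_{-n}}$, $n\ge1$, are independent complex Gaussians with $\E|g_n|^2=1$. Put $X_N=\Pi_NX$. For $s<\frac{k-1}2$, $X_N\to X$ in $L^p(H^s)$ for all finite $p$, uniformly under (H).

\begin{lemma}\label{LEM:W}
Let $M\ge0$ and $Y=\Pi_{>M}X_N$. There is a random variable $W=W(Y)\ge1$, with all moments bounded uniformly in $M$ and $N$, such that
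\begin{gather}
\|Y\|_\sigma\le W(M+1)^{-\frac{k-1-\sigma}2},\qquad [Y]\le W(M+1)^{\frac34-\frac k2},\label{W1}\\
|R_3(Y)|\le W,\qquad |R_3(Y,Y,\Theta)|\le W\|\Theta\|_k\quad\text{for all }\Theta.\label{W2}
\end{gather}
Here $\sigma$ ranges over any fixed finite subset of $[0,k-\frac32]$. Moreover, $R(X_N)$ converges in $L^2$ to a limit $R(X)$, with error $O(N^{-1/4})$.
\end{lemma}

\begin{proof}
The bounds \eqref{W1} follow by computing moments and using $\Ld(n)\gtrsim|n|$. If $n_1+n_2+n_3=0$ and all $n_i\ne0$, then no two of the $n_i$ sum to zero. Hence the second moments of $R_3(Y)$ and of $\sup_{\|\Theta\|_k\le1}|R_3(Y,Y,\Theta)|$ are bounded by a constant times
\[
\sum_{n_1+n_2+n_3=0}\frac{\Ld(n^*)^{2k-2}}{\prod_i\Ld(n_i)^k}\les\sum_{n_1,n_3}\frac1{\Ld(n_1)^2\Ld(n_3)^k}<\infty.
\]
Here we ordered the frequencies so that $|n_1|\ge|n_2|\ge|n_3|$. This gives \eqref{W2}.

The part of this sum with $n^*>N$ is $O(1/N)$, which gives the convergence of $R_3(X_N)$. For $j\ge4$, use Lemma \ref{LEM:multi} with $\sigma_1=\sigma_2=k-\frac34(j-2)\le k-\frac32$. By \eqref{W1}, a factor with frequencies above $N$ gains $N^{-1/4}$. The quadratic term is treated in the same way.
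\end{proof}

For a mean-zero trigonometric polynomial $\Theta$, put
\[
\varrho=\max(1,\|\Theta\|_{L^2}),\qquad S=1+\varrho^{-k-1}\|\Theta\|_k.
\]

\begin{lemma}\label{LEM:shift}
Let $W_*=W\big(1+\varrho(M+1)^{-1/3}\big)$. Then
\begin{align}
|R(\Theta)|&\les\varrho^{2k+2}S^{2-1/k},\label{R1}\\
|R(\Theta+Y)-R(\Theta)|&\les W_*^C\varrho^{k+7/4}S^{2-1/k}.\label{R2}
\end{align}
\end{lemma}

\begin{proof}
Let $L=\varrho^2S^{2/k}$. By interpolation, and by splitting the sum in $[\Theta]$ at $|n|=L$,
\begin{equation}\label{Th}
\|\Theta\|_\sigma\les\varrho L^{\sigma/2}\quad(0\le\sigma\le k),\qquad [\Theta]\les\varrho L^{1/4}.
\end{equation}
Inserting \eqref{Th} into Lemma \ref{LEM:multi}, with any permitted $\sigma_1,\sigma_2\in[0,k]$, bounds $R_j(\Theta)$ by
\[
\varrho^jL^{k-(j-2)/2}=\varrho^{2k+2}S^{2-(j-2)/k}.
\]
This proves \eqref{R1}.

We have $(M+1)^{-1}\le(W_*/\varrho)^3$, $L\ge\varrho^2$, and $k\ge2$. So \eqref{W1} gives
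\[
\|Y\|_\sigma\le W_*^C\varrho^{-k-1/4}\cdot\varrho L^{\sigma/2}\quad(\sigma\le k-\tfrac32),\qquad [Y]\le W_*^C\varrho^{-k-1/4}\cdot\varrho L^{1/4}.
\]
Thus $Y$ obeys the bounds \eqref{Th} with the extra factor $W_*^C\varrho^{-k-1/4}$, as long as $\sigma\le k-\frac32$.

Now expand $R(\Theta+Y)-R(\Theta)$; each term contains at least one factor $Y$. For $j\ge4$, apply Lemma \ref{LEM:multi} with $\sigma_1=\sigma_2$. For $R_3(Y,\Theta,\Theta)$, one of the two largest frequencies belongs to a factor $\Theta$. Give that factor the exponent $k$, and give the other one the exponent $k-\frac32$. These terms all satisfy \eqref{R2}. By \eqref{W2}, the remaining cubic terms are $O(W\varrho^{k+1}S)$. The quadratic term contributes $O(W^2\varrho)$.
\end{proof}

\subsection{Uniform integrability}

\begin{proposition}\label{PROP:int}
{\rm(i)} For all $K,p\ge1$, we have $\sup_N\E\big[\ind_{\{\|X_N\|_{L^2}\le K\}}e^{p|R(X_N)|}\big]\le C_{K,p}$.

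\smallskip\noindent
{\rm(ii)} If {\rm(C)} holds, then $\sup_N\E\big[\ind_{\{\|X_N\|_{L^2}>r\}}e^{-R(X_N)}\big]\le Ce^{-cr^{k+2}}$ for $r\ge1$.
\end{proposition}

\begin{proof}
(i) Take $M=0$, so that $Y=X_N$. If $\|\Theta+Y\|_{L^2}\le K$, then $\varrho\le K+W$. Since $Q(\Theta)\gtrsim(S-1)^2$, Lemma \ref{LEM:shift} and Young's inequality give
\[
p|R(\Theta+Y)|-Q(\Theta)\le C_{K,p}W^C.
\]
Now apply Lemma \ref{LEM:Tal}.

(ii) By \eqref{R1} and Young's inequality, $\cE(\Theta)\ge c\varrho^{2k+2}S^2-C\varrho^{2k+2}$. Take the convex combination of this bound, with weight $\eps\varrho^{-k}$, and of (C). For small $\eps$, we get
\begin{equation}\label{C2}
\cE(\Theta)\ge c\,\varrho^{k+2}S^2-C.
\end{equation}

By dyadic summation, it suffices to treat the shell $r\le\|X_N\|_{L^2}\le2r$. Let $M=\lceil r^3\rceil$, and write $X_N=y+Y$ with $y=\Pi_MX_N$. Fix $y$. Let $h$ have frequencies in $M<|n|\le N$, and put $\Theta=y+h$. Suppose that $\Theta+Y$ lies in the shell. Then $r-W\le\varrho\le2r+W$, and so $W_*\le4W^2$. By \eqref{C2}, \eqref{R2}, and Young's inequality,
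\begin{align*}
-Q(y)-R(\Theta+Y)-Q(h)&=-\cE(\Theta)+R(\Theta)-R(\Theta+Y)\\
&\le-c\varrho^{k+2}S^2+CW^C\varrho^{k+7/4}S^{2-1/k}\\
&\le-c'r^{k+2}+CW^{C'}.
\end{align*}
Lemma \ref{LEM:Tal}, applied to $Y$ alone, yields
\[
e^{-Q(y)}\,\E\big[\ind_{\{r\le\|y+Y\|_{L^2}\le2r\}}e^{-R(y+Y)}\big]\le Ce^{-c'r^{k+2}}.
\]
The left-hand side vanishes if $\|y\|_{L^2}>2r$. It remains to integrate in $y$ over this ball, against $\prod_{1\le n\le\min(M,N)}2T(n)\,d\ft y(n)$. This costs a factor of at most
\[
(Cr^2M^{2k})^M\le e^{Cr^3\log(2r)},
\]
which is absorbed because $k+2\ge4$.
\end{proof}

\subsection{Construction and convergence of the measures}

\begin{proof}[Proof of Theorem \ref{THM:2}]
Put $F(u)=\eta(\|u\|_{L^2})e^{-R(u)}$. We first let $\eta$ have compact support. By Lemma \ref{LEM:W}, $F(X_N)\to F(X)$ in probability, uniformly in the parameters. By Proposition \ref{PROP:int}\,(i), it follows that
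\begin{equation}\label{FN}
F(X_N)\to F(X)\quad\text{in }L^p\text{ for all }p<\infty,
\end{equation}
uniformly in $\dl$ and locally uniformly in $\beta$. Also, $Z>0$, since $\mu$ charges every ball around the origin in $L^2$.

For fixed $N$, the symbols are continuous in $(\dl,\beta)$. So $\E[\varphi(X_N)F(X_N)]$ is continuous in $(\dl,\beta)$ for every bounded Lipschitz function $\varphi$ on $H^s$. By \eqref{FN}, the same holds for $\E[\varphi(X)F(X)]$. This proves weak continuity.

Now let $\dl\to\infty$ and $\beta\to\beta^*$ with $\beta_k=\beta_k^*$. Use a star for the limiting objects. By \eqref{Tlim}, $|T(n)/T^*(n)-1|\le o(1)/|n|$. Thus the relative entropy of $\mu$ with respect to $\mu^*$ tends to $0$. By Pinsker's inequality, $\mu\to\mu^*$ in total variation. For fixed $N$, the functions $F\circ\Pi_N$ are uniformly bounded and converge uniformly to $F^*\circ\Pi_N$. With \eqref{FN}, this gives convergence of $\rho^\dl_\beta$ in total variation.

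Let $k$ be even. The tail bound in (i) follows from Proposition \ref{PROP:int} and Fatou's lemma. Consequently,
\begin{equation}\label{cut}
\text{the measure with }\eta\equiv1\text{ is a limit in total variation of measures with cutoff,}
\end{equation}
uniformly in $\dl$ and locally uniformly in $\beta$. So (ii) extends to $\eta\equiv1$.

Finally, let $k$ be odd. For a trigonometric polynomial $h$, the estimates of Lemma \ref{LEM:W} show that $R(h+X_N)\to R(h+X)$ in $L^1$. The Cameron--Martin formula and Jensen's inequality give
\begin{equation}\label{CM}
\log\E\,e^{-R(X)}\ge-Q(h)-\E R(h+X).
\end{equation}
Take $h=-A\phi$ with $\phi=\cos x+\cos2x$. The right-hand side is a polynomial in $A$ with leading term
\[
\frac{2^k\beta_k}{(k+1)(k+2)}\,A^{k+2}\int_\T\phi^{k+2}dx.
\]
The integral is positive, because $\ft\phi\ge0$ and $k+2$ of the frequencies $\pm1,\pm2$ can sum to zero. Letting $A\to\infty$ shows that $e^{-R}\notin L^1(\mu)$.
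\end{proof}

\section{Probabilistic asymptotic conservation}\label{SEC:6}

Fix $0<\dl<\infty$ and $\beta\in\mathcal B_k$. Constants may now depend on $\dl$, so that $\Ld_\dl(n)\sim|n|$. On mean-zero trigonometric polynomials of degree at most $N$, consider
\begin{equation}\label{Gal}
\dt u=\dx\big(\Ld_\dl u+\Pi_N(u^2)\big).
\end{equation}
This flow preserves the $L^2$-norm and the Lebesgue measure. Since $\cE$ is conserved by \eqref{EQ}, its derivative along \eqref{Gal} is
\[
G_N(u)=-\sum_{j=3}^{k+2}\int_\T\nabla R_j(u)\,\dx\Pi_{>N}(u^2)\,dx,
\]
where $\nabla$ is the $L^2$-gradient. Following the strategy of Tzvetkov and Visciglia \cite{TV1,TV2}, we estimate it at time zero.

\begin{proposition}\label{PROP:AC}
For $k\ge2$ and $N\ge2$, we have $\E|G_N(X_N)|^2\les N^{-1}(\log N)^C$.
\end{proposition}

\begin{proof}
If $|n_1|,|n_2|\le N<|n_1+n_2|$, then $n_1$ and $n_2$ have the same sign. For given $n_2$, there are $|n_2|$ choices of $n_1$. Hence, for a symmetric symbol $r$,
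\begin{equation}\label{bil}
\E\sum_{|n|>N}\Big|\sum_{n_1+n_2=n}r(n_1,n_2)\ft X_N(n_1)\ft X_N(n_2)\Big|^2\les N^{-k}\sum_{1\le|n_2|\le N}|n_2|^{1-k}\sup_{n_1}|r(n_1,n_2)|^2,
\end{equation}
where the supremum is over these choices of $n_1$. Taking $r=1$, all moments of $\|\dx\Pi_{>N}(X_N^2)\|_{L^2}$ are of size $O(N^{1-k/2}\log N)$. By Cauchy--Schwarz, it suffices to bound the moments of $\|\Pi_{>N}\nabla R_j(X_N)\|_{L^2}$ by $N^{(k-3)/2}(\log N)^C$, after discarding terms that do not contribute to $G_N$.

Let $j\ge4$. One of the input frequencies exceeds $N/j$, so
\[
\|\Pi_{>N}\nabla R_j(X_N)\|_{L^2}\les N^{k+2-j}\|\Pi_{>N/j}X_N\|_{L^2}\Big(\sum_n|\ft X_N(n)|\Big)^{j-2}.
\]
The moments of the right-hand side are $O(N^{k-2}N^{(1-k)/2}(\log N)^C)$, as required.

Let $j=3$. By Lemma \ref{LEM:ek}, $m_3$ is a polynomial of degree at most $k-1$ in the quantities $b(\pm2\dl n_i)$. Recall that $b(-\xi)=\max(\xi,0)+O(1)$. So, for $n_1,n_2>0$,
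\[
m_3(n_1,n_2,-n_1-n_2)=p(n_1,n_2)+O\big((n_1+n_2)^{k-2}\big),
\]
where $p$ is a symmetric homogeneous polynomial of degree $k-1$. The polynomial $p(x,y)-p(1,0)(x+y)^{k-1}$ vanishes on both axes, and it is identically zero if $k=2$. Since $m_3$ is even, on the relevant frequencies we have
\[
m_3=p(1,0)|n_1+n_2|^{k-1}+r,\qquad |r|\les\begin{cases}1,&k=2,\\N^{k-2}\min(|n_1|,|n_2|),&k\ge3.\end{cases}
\]
The main term contributes a multiple of $\int|D|^{k-1}v\,\dx v\,dx$, with $v=\Pi_{>N}(X_N^2)$, and this is zero. For the remainder, \eqref{bil} is $O(N^{-2}\log N)$ if $k=2$, and $O(N^{k-3})$ if $k\ge3$. Both bounds suffice.
\end{proof}

\section{Dynamical problem}\label{SEC:7}

\subsection{A compactness lemma}

We combine the compactness method for invariant measures (see \cite{BTT}) with unconditional uniqueness.

\begin{lemma}\label{LEM:cpt}
Let $\frac16<s<s'$, $\dl_m\to\dl$ in $[0,\infty]$, and $N_m\to\infty$, where $N_m=\infty$ is allowed. Let $u_m$ be random solutions to
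\[
\dt u_m=\dx\big(\Ld_{\dl_m}u_m+\Pi_{N_m}(u_m^2)\big),\qquad \|u_m(t)\|_{L^2}\le K.
\]
Suppose that, for every $t$, $\Law(u_m(t))$ converges weakly on $L^2$ to a fixed measure $\rho$. Suppose also that $\|u\|_{H^{s'}}$ has finite moments of all orders under $\rho$.

Then $\rho$ is invariant under \eqref{EQ}. If, in addition, $\sup_{m,t}\E\|u_m(t)\|^p_{H^{s'}}<\infty$ for all $p$, then $u_m$ converges in law in $C(\R;H^s)$ to the solution of \eqref{EQ} with initial law $\rho$.
\end{lemma}

\begin{proof}
The paths $u_m$ are bounded in $L^2$ and uniformly Lipschitz in $H^{-3}$. So they lie in a compact subset of $C(\R;H^{-1})$. Passing to a subsequence and using Skorokhod's theorem, we may assume that $u_m\to u$ almost surely in this space. Then $\Law(u(t))=\rho$ for all $t$, and $\E\|u_m(t)\|^2_{L^2}\to\E\|u(t)\|_{L^2}^2$.

Weak convergence and convergence of norms give $\E\int_I\|u_m-u\|^2_{L^2}dt\to0$ on bounded intervals $I$. Hence $u$ is almost surely a distributional solution to \eqref{EQ}.

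Apply $\|g\|_{L^\infty(I)}\les\|g\|_{L^p(I)}^{p/(p+1)}\|g\|_{W^{1,\infty}(I)}^{1/(p+1)}$ to each dyadic block of a path $v$. This gives
\begin{equation}\label{interp}
\|v\|_{L^\infty(I;H^{s''})}\les\|v\|_{L^p(I;H^{s'})}+\|v\|_{W^{1,\infty}(I;H^{-3})},\qquad s''<\frac{ps'-3}{p+1}.
\end{equation}
Take $p$ so large that we may choose $s''>s$. By Fubini's theorem, $u\in L^p(I;H^{s'})$ almost surely. So $u\in C(\R;H^s)$, by \eqref{interp} and interpolation. By Lemma \ref{LEM:UU}, $u$ is the unique solution with initial datum $u(0)$. Thus $\rho$ is invariant, and the law of $u$ does not depend on the subsequence.

Under the additional hypothesis, \eqref{interp} shows that the laws of $u_m$ are tight on $C(\R;H^s)$. This proves the last claim.
\end{proof}

\subsection{Invariance and convergence}

\begin{proof}[Proof of Theorem \ref{THM:3}]
By \eqref{cut}, we may assume that $\eta$ has compact support. Fix $s<s'<\frac{k-1}2$. By Proposition \ref{PROP:int}\,(i), all moments of $\|u\|_{H^{s'}}$ under $\rho^\dl_\beta$ are bounded, uniformly in $\dl$ and locally uniformly in $\beta$.

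Let $0<\dl<\infty$. Let $\rho_N$ be the probability measure on the phase space of \eqref{Gal} with Lebesgue density proportional to $\eta(\|u\|_{L^2})e^{-\cE(u)}$. By \eqref{FN}, $\rho_N\to\rho^\dl_\beta$ weakly on $L^2$. Let $u_N$ solve \eqref{Gal} with initial law $\rho_N$. By Liouville's theorem and conservation of the $L^2$-norm,
\[
\|\Law(u_N(t))-\rho_N\|_{\rm TV}\le|t|\int|G_N|\,d\rho_N.
\]
The right-hand side tends to $0$, by Cauchy--Schwarz and Propositions \ref{PROP:int}\,(i) and \ref{PROP:AC}. So $\rho^\dl_\beta$ is invariant, by Lemma \ref{LEM:cpt}.

Now let $(\dl_m,\beta^{(m)})\to(\dl,\beta)$, and let $u_m$ solve \eqref{EQ} at depth $\dl_m$ with initial law $\rho^{\dl_m}_{\beta^{(m)}}$. First take $0<\dl_m<\infty$, so that $u_m$ is stationary. Theorem \ref{THM:2}\,(ii) and Lemma \ref{LEM:cpt}, with $N_m=\infty$, give invariance for $\dl=0$ and $\dl=\infty$. This proves (i). The same argument now applies to arbitrary $\dl_m$, and it proves (ii).
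\end{proof}

\subsection{The collapsing family}

\begin{proof}[Proof of Theorem \ref{THM:4}]
By \eqref{basis} and the scaling between ILW and the scaled ILW, each of $\rho^\dl_{k/2}$ and $\wt\rho^\dl_{k/2}$ is one of the measures $\rho_\beta^\dl$, up to multiplying $u$ by a constant. As $\dl\to\infty$, the coefficients in the first line of \eqref{basis} converge, and the top one is constant. So Theorems \ref{THM:2} and \ref{THM:3} give (ii). They also give all of (i) except the shallow-water limit.

From now on, let $k\ge2$ be even and $0<\dl\le1$. We apply Section \ref{SEC:5} to $\wt E^\dl_{k/2}$, with the weight $|n|$ and $M_0=0$. Its quadratic multiplier satisfies $\Sigma_k(n)\sim|n|^k$. Since $\Ld_\dl(n)\les\min(n^2,|n|/\dl)$, we have
\[
\dl^{2j-k}\Ld_\dl(n)^{j+2-i}\les|n|^{k+2-i}\qquad\text{for }k/2\le j\le k,\quad 3\le i\le j+2.
\]
By \eqref{basis} and \eqref{symb}, (H) holds uniformly in $\dl$. As $\dl\to0$, the symbols converge to those of $E^\KdV_{k/2}$. The proof of Theorem \ref{THM:2}\,(ii) and Lemma \ref{LEM:cpt} now give the shallow-water convergence of the dynamics with cutoff. This completes (i).

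By Proposition \ref{PROP:int}\,(i), $\int_{\{\|u\|_{L^2}\le K\}}e^{-R}d\mu$ is bounded as $\dl\to0$. To prove (iii), it thus suffices to show that $\int e^{-R}d\mu\to\infty$. With $d_k$ as in \eqref{dk}, put
\[
\Phi(t)=\sum_jd_{k,j}\frac{t^{j+2}}{(j+2)!}.
\]

We claim that $\Phi$ takes a negative value. The polynomials $r_m(y)=(-1)^md_m(-y)$ have positive leading coefficients and satisfy
\[
r_1=2y,\qquad r_2=3y(2y-1),\qquad r_m=(m+1)\,y\,(r_{m-1}-r_{m-2}).
\]
Let $y_m$ be the largest real root of $r_m$, so that $y_1=0$ and $y_2=\frac12$. If $y_{m-1}>y_{m-2}\ge0$, then $r_m(y_{m-1})<0$, and hence $y_m>y_{m-1}$. By induction, each $r_m$ with $m\ge2$ is negative at some $y>0$. Since $k$ is even, for such a $y$ we get
\[
\int_0^\infty e^{-t/y}\Phi(-t)\,dt=y^3r_k(y)<0.
\]
So $\Phi(t_0)<0$ for some $t_0$, as claimed.

Consider the mean-zero step function equal to $t_0$ on a fraction $\eps$ of $\T$ and constant elsewhere. The average of $\Phi$ on it is $\eps\Phi(t_0)+O(\eps^2)$, which is negative for small $\eps$. Taking Fej\'er means, we find a mean-zero trigonometric polynomial $\phi$ with $\av{\Phi(\phi)}<0$.

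Put $h=\frac12\dl^{-2}\phi$. By Lemmas \ref{LEM:ek} and \ref{LEM:hom}, $e_j(\phi)\to\av{\phi^{j+2}}/((j+1)(j+2))$ as $\dl\to0$. Hence
\[
\wt E^\dl_{k/2}(h)=\frac\pi2\,\dl^{-k-4}\sum_jc_{k,j}e_j(\phi)=\frac\pi2\,\dl^{-k-4}\big(\av{\Phi(\phi)}+o(1)\big).
\]

It remains to estimate $\E R(h+X)-R(h)$. The cubic part contributes nothing, since $h$ has mean zero. For $i\ge4$, \eqref{mkj} shows that the $i$-linear symbol of $\wt E^\dl_{k/2}$ is $O(\dl^{-k+2(i-2)}(n^*)^{k-2})$. By Wick's formula, a term with $2p\ge2$ factors $X$ and $i-2p$ factors $h$ has expectation at most
\[
C\dl^{-k+4(p-1)}\sum_{n_1,\dots,n_p\ne0}\frac{\max_l|n_l|^{k-2}}{\prod_l|n_l|^k}\les\dl^{-k}.
\]
Terms with an odd number of factors $X$ have expectation zero. Therefore \eqref{CM} gives
\[
\log\int e^{-R}d\mu\ge-\wt E^\dl_{k/2}(h)-C\dl^{-k}\ge c\,\dl^{-k-4}
\]
for small $\dl$. This proves (iii).
\end{proof}

\begin{thebibliography}{99}

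\bibitem{BIT} A.~Babin, A.~Ilyin, E.~Titi, \emph{On the regularization mechanism for the periodic Korteweg--de Vries equation}, Comm. Pure Appl. Math. 64 (2011).

\bibitem{BG} N.~Barashkov, M.~Gubinelli, \emph{A variational method for $\Phi^4_3$}, Duke Math. J. 169 (2020).

\bibitem{Bo93} J.~Bourgain, \emph{Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations II}, Geom. Funct. Anal. 3 (1993).

\bibitem{Bo94} J.~Bourgain, \emph{Periodic nonlinear Schr\"odinger equation and invariant measures}, Comm. Math. Phys. 166 (1994).

\bibitem{BTT} N.~Burq, L.~Thomann, N.~Tzvetkov, \emph{Remarks on the Gibbs measures for nonlinear dispersive equations}, arXiv:1412.7499.

\bibitem{Bu} A.~Buryak, \emph{Dubrovin--Zhang hierarchy for the Hodge integrals}, arXiv:1308.5716.

\bibitem{BR} A.~Buryak, P.~Rossi, \emph{Simple Lax description of the ILW hierarchy}, SIGMA 14 (2018), 120.

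\bibitem{CF} A.~Chapouto, J.~Forlano, \emph{A continuum of invariant measures for the periodic KdV and mKdV equations}, arXiv:2305.14565.

\bibitem{CLO} A.~Chapouto, G.~Li, T.~Oh, \emph{Deep-water and shallow-water limits of statistical equilibria for the intermediate long wave equation}, arXiv:2409.06905.

\bibitem{DTV} Y.~Deng, N.~Tzvetkov, N.~Visciglia, \emph{Invariant measures and long time behaviour for the Benjamin--Ono equation III}, arXiv:1405.4954.

\bibitem{FLZ} J.~Forlano, G.~Li, T.~Zhao, \emph{Unconditional deep-water limit of the intermediate long wave equation in low-regularity}, arXiv:2403.06554.

\bibitem{GK} P.~G\'erard, T.~Kappeler, \emph{On the integrability of the Benjamin--Ono equation on the torus}, Comm. Pure Appl. Math. 74 (2021).

\bibitem{HKV} B.~Harrop-Griffiths, R.~Killip, M.~Vi\c san, \emph{A priori bounds and equicontinuity of orbits for the intermediate long wave equation}, arXiv:2506.23868.

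\bibitem{KVW} R.~Killip, M.~Vi\c san, Y.~Wu, \emph{A Jost--Pais theorem for the intermediate long wave equation}, arXiv:2610.24966.

\bibitem{Ki} N.~Kishimoto, \emph{Unconditional uniqueness for the periodic Benjamin--Ono equation by normal form approach}, arXiv:1911.11108.

\bibitem{LOZ} G.~Li, T.~Oh, G.~Zheng, \emph{On the deep-water and shallow-water limits of the intermediate long wave equation from a statistical viewpoint}, Trans. London Math. Soc. 12 (2025).

\bibitem{Mo} L.~Molinet, \emph{Global well-posedness in $L^2$ for the periodic Benjamin--Ono equation}, Amer. J. Math. 130 (2008).

\bibitem{Ra} T.~Ransford, \emph{Potential theory in the complex plane}, Cambridge University Press, 1995.

\bibitem{SAK} J.~Satsuma, M.~J.~Ablowitz, Y.~Kodama, \emph{On an internal wave equation describing a stratified fluid with finite depth}, Phys. Lett. A 73 (1979).

\bibitem{Si} B.~Simon, \emph{Trace ideals and their applications}, 2nd ed., Amer. Math. Soc., 2005.

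\bibitem{Ta} M.~Talagrand, \emph{Transportation cost for Gaussian and other product measures}, Geom. Funct. Anal. 6 (1996).

\bibitem{TV1} N.~Tzvetkov, N.~Visciglia, \emph{Invariant measures and long time behaviour for the Benjamin--Ono equation}, arXiv:1207.1175.

\bibitem{TV2} N.~Tzvetkov, N.~Visciglia, \emph{Invariant measures and long time behaviour for the Benjamin--Ono equation II}, arXiv:1304.5056.

\bibitem{ZF} V.~E.~Zakharov, L.~D.~Faddeev, \emph{Korteweg--de Vries equation: a completely integrable Hamiltonian system}, Funct. Anal. Appl. 5 (1971).

\bibitem{Zh} P.~Zhidkov, \emph{Korteweg--de Vries and nonlinear Schr\"odinger equations: qualitative theory}, Lecture Notes in Math. 1756, Springer, 2001.

\end{thebibliography}

\end{document}
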